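\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\p}{\mathbf p}
\newcommand{\eps}{\varepsilon}
\newcommand{\RT}{\mathrm{RT}}

\title{Ramsey--Tur\'an densities of small cliques in two and three colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Ramsey--Tur\'an density $\rho(p_1,\dots,p_k)$ is the asymptotic maximum of $e(G)/n^2$ over $n$-vertex graphs with independence number $o(n)$ whose edges can be $k$-coloured with no $K_{p_c}$ in any colour $c$. In 1993, Erd\H{o}s, Hajnal, Simonovits, S\'os and Szemer\'edi determined $\rho(4,4)$, which has remained the only known two-colour value not involving a triangle.

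We settle the next diagonal case by proving that $\rho(5,5)=6/13$. We also show that $\rho(4,5)=7/16$, $\rho(4,6)=9/20$ and $\rho(4,7)=8/17$, and find three densities in three colours. This completes the problem for all pairs with $p_1+p_2\le10$ and all triples with $p_1+p_2+p_3\le11$. The value of $\rho(4,6)$ is attained by a new construction on twelve parts which uses Bollob\'as--Erd\H{o}s graphs in both colours.
\end{abstract}

\maketitle

\section{Introduction}

How many edges can a graph have if it has no large independent set and its edges can be coloured without creating given monochromatic cliques? To make this precise, let $\p=(p_1,\dots,p_k)$ be a sequence of integers, each at least $3$. A $k$-edge colouring of a graph is \emph{$\p$-free} if for every $c\in[k]$ it has no $K_{p_c}$ in colour $c$. Let $\RT(n,\p,m)$ be the largest number of edges in an $n$-vertex graph which has a $\p$-free colouring and independence number at most $m$. The problem is to find the \emph{Ramsey--Tur\'an density}
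\[
\rho(\p):=\lim_{\delta\to0}\limsup_{n\to\infty}\frac{\RT(n,\p,\delta n)}{n^2}.
\]
Simonovits and S\'os~\cite{SS} survey the history of the subject.

\subsection{One colour}
The case $k=1$ is solved. Erd\H{o}s and S\'os~\cite{ES} showed that $\rho(2q+1)=\frac12(1-\frac1q)$. Szemer\'edi~\cite{Sz} proved that $\rho(4)\le\frac18$, and Bollob\'as and Erd\H{o}s~\cite{BE} matched this bound with a geometric construction. Erd\H{o}s, Hajnal, S\'os and Szemer\'edi~\cite{EHSS} then showed that $\rho(2q)=\frac12(1-\frac3{3q-2})$ for all $q\ge2$.

\subsection{Several colours}
Much less is known for $k\ge2$. Erd\H{o}s and S\'os~\cite{ES2} studied the case in which all the cliques are triangles. Erd\H{o}s, Hajnal, Simonovits, S\'os and Szemer\'edi~\cite{EHSSS} reduced the general problem to a weighted Ramsey problem, and determined $\rho(3,3)$, $\rho(3,4)$, $\rho(3,5)$ and $\rho(4,4)$. The reduced problem is finite, but it ranges over coloured complete graphs whose order is bounded only by the Ramsey number $r(\p)$. For $\p=(5,5)$ this number exceeds $40$.

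Later work has concentrated on a triangle versus a clique. Kim, Kim and Liu~\cite{KKL} found the exact dependence on small $\delta$ for $(3,3)$, $(3,4)$ and $(3,5)$, and treated every pair $(3,q)$ under a stronger restriction on the independence number. Hu and Lin~\cite{HL} determined $\rho(3,6)$ and $\rho(3,7)$. To our knowledge, no value $\rho(p,q)$ with $p,q\ge4$ other than $\rho(4,4)$ has been determined. Table~\ref{tab} lists these two-colour values together with ours.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
$\p$ & $\rho(\p)$ & Reference\\\hline
$(3,3),\ (3,4),\ (3,5)$ & $1/4,\ 1/3,\ 2/5$ & \cite{EHSSS}\\
$(3,6),\ (3,7)$ & $5/12,\ 7/16$ & \cite{HL}\\
$(4,4)$ & $11/28$ & \cite{EHSSS}\\\hline
$(4,5),\ (5,5),\ (4,7)$ & $7/16,\ 6/13,\ 8/17$ & Theorem~\ref{th:odd}\\
$(4,6)$ & $9/20$ & Theorem~\ref{th:46}\\
$(3,3,4),\ (3,3,5),\ (3,4,4)$ & $7/16,\ 15/32,\ 8/17$ & Theorem~\ref{th:three}
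\end{tabular}
\medskip
\caption{Ramsey--Tur\'an densities of small cliques.}\label{tab}
\end{table}

\section{Main results}

\subsection{Densities given by Ramsey colourings}
An \emph{Erd\H{o}s graph} is a triangle-free graph with sublinear independence number~\cite{E}. These graphs give the following standard lower bound (see~\cite{EHSSS}).

\begin{construction}\label{con:std}
Fix a colour $c$ and let $t=r(p_1,\dots,\lceil p_c/2\rceil,\dots,p_k)-1$. Take a colouring of $K_t$ witnessing this Ramsey number, blow up each vertex to a part of size $n/t$, and put an Erd\H{o}s graph of colour $c$ in each part. A clique of colour $c$ has at most two vertices in each part, and a clique of any other colour has at most one. So the colouring is $\p$-free and $\rho(\p)\ge\frac12(1-\frac1t)$.
\end{construction}

Greenwood and Gleason~\cite{GG} showed that
\[
r(3,3)=6,\quad r(3,4)=9,\quad r(3,5)=14,\quad r(4,4)=18,\quad r(3,3,3)=17.
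\]
We use these values throughout. With them, Construction~\ref{con:std} gives the lower bounds in our first two theorems, where $t=8,13,17$ and $t=8,16,17$ respectively.

\begin{theorem}\label{th:odd}
We have $\rho(4,5)=\frac7{16}$, $\rho(5,5)=\frac6{13}$ and $\rho(4,7)=\frac8{17}$.
\end{theorem}

\begin{theorem}\label{th:three}
We have $\rho(3,3,4)=\frac7{16}$, $\rho(3,3,5)=\frac{15}{32}$ and $\rho(3,4,4)=\frac8{17}$.
\end{theorem}

\subsection{Forbidding a red $K_4$ and a blue $K_6$}
For $(4,6)$, Construction~\ref{con:std} gives only $7/16$, and a construction of Hu and Lin~\cite{HL} gives $289/648\approx0.446$. The true value is larger.

\begin{theorem}\label{th:46}
We have $\rho(4,6)=\frac9{20}$.
\end{theorem}

For the lower bound we need the \emph{Bollob\'as--Erd\H{o}s graph}~\cite{BE}. This is a $K_4$-free graph with sublinear independence number whose vertex set is split into two equal triangle-free parts, with density $\frac12-o(1)$ between them.

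\begin{construction}\label{con:46}
Colour a pair in $\mathbb Z_8$ blue if its difference is $\pm1$ or $4$, and red otherwise. Add vertices $0'$ and $4'$, joined to $\{1,2,3,5,6,7\}$ in the same way as $0$ and $4$ respectively. Colour $00'$, $44'$ and $0'4'$ blue, and colour $04'$ and $0'4$ red. Add two more vertices $u,u'$. Colour $uu'$, $u0$, $u4$, $u'0'$ and $u'4'$ red, and all other pairs containing $u$ or $u'$ blue.

Blow up each of $1,2,3,5,6,7$ to a part of size $n/10$ carrying a blue Erd\H{o}s graph, and each of the other six vertices to a part of size $n/15$. Put blue Bollob\'as--Erd\H{o}s graphs on the pairs of parts $00'$ and $44'$, and a red one on $uu'$. Join every other pair of parts completely in its colour.
\end{construction}

This graph has independence number $o(n)$ and $\big(\frac12-\frac6{200}-\frac38\cdot3\cdot(\frac2{15})^2+o(1)\big)n^2=(\frac9{20}+o(1))n^2$ edges.

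To check the colouring, note that $\mathbb Z_8$ has no blue triangle and no red $K_4$, and that the same holds after replacing $0,4$ by $0',4'$. The common red neighbours of $0$ and $4'$, or of $0'$ and $4$, form the blue pair $26$. The red neighbourhoods of $u$ and $u'$ are blue triangles. Hence the blow-up has no red $K_4$.

The blue neighbourhoods of $u$ and $u'$ are the two copies of $\mathbb Z_8$. So a blue clique meeting one of these two parts has at most $1+2+2$ vertices. The remaining blue triangles of parts are $00'1$, $00'7$, $44'3$ and $44'5$. None of them extends to a blue $K_4$, and each supports blue cliques of size at most $3+2$. Thus $\rho(4,6)\ge\frac9{20}$.

\subsection{Methods}
As in~\cite{EHSSS,HL}, we work with weighted coloured complete graphs in which some pairs have density one half. At an optimal weighting all vertices have the same weighted degree, a principle which goes back to~\cite{MS,BES}. Summing these equations and examining a heaviest part are devices also used by Gupta, Pehova, Powierski and Staden~\cite{GPPS} for an Erd\H{o}s--Rothschild problem.

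Hu and Lin~\cite{HL} divide into cases according to the number of parts, which would be impractical here. We instead relax the degree equations to linear inequalities which pass to subsets. This allows a recursion on neighbourhoods, as for classical Ramsey numbers. The pairs of density one half are handled by taking a largest set containing none of them and studying its private neighbours. No step of our argument needs a computer.

\subsection{Organisation and notation}
Section~\ref{sec:opt} sets up the optimisation problem and proves some general estimates. Sections~\ref{sec:5}, \ref{sec:46} and~\ref{sec:47} treat two colours, and Section~\ref{sec:three} treats three. The reduction to the optimisation problem is proved in Section~\ref{sec:red}.

A \emph{$c$-clique} is a set all of whose pairs have colour $c$, so a single vertex is a clique in every colour. When $k=2$, the first colour is red and the second is blue. We write $w(X)=\sum_{v\in X}w_v$, and $a\ll b$ means that $a$ is sufficiently small in terms of $b$.

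\section{An optimisation problem}\label{sec:opt}

\begin{definition}
A \emph{template} consists of a finite set $V=V_1\cup\dots\cup V_k$ partitioned into \emph{types}, a $k$-colouring of the pairs in $V$, a set of \emph{weak} pairs, and weights $w_v\ge0$. A pair may be weak only if it has colour $c$ and lies in $V_c$ for some $c$. The other pairs of this kind are \emph{strong}. Let $H(v)$ be the set of weak neighbours of $v$, and put $h(v):=\frac12w(H(v))$. We require that
\begin{equation}\label{eq:W}
w_v+h(v)\le1\quad\text{for all }v\in V.
\end{equation}
Let $\alpha(X)$ be the largest size of a subset of $X$ with no weak pair. The template is \emph{$\p$-free} if
\[
|Y|+\alpha(Y\cap V_c)<p_c\quad\text{for every colour $c$ and every $c$-clique $Y$.}
\]
Let $\Lambda(\p)$ be the supremum of $w(V)$ over all $\p$-free templates.
\end{definition}

Every subset of a $\p$-free template is a $\p$-free template. A clique or path is \emph{weak} if all its edges are weak. When $k=2$ we write $R=V_1$ and $B=V_2$. We also allow $p_c=2$, which just means that neither the colour $c$ nor the type $c$ occurs.

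The following is one direction of the reduction in~\cite{EHSSS}, in our normalisation.

\begin{theorem}\label{th:red}
For every $\p$ we have $\rho(\p)\le\frac12\big(1-\frac1{\Lambda(\p)}\big)$.
\end{theorem}

It therefore suffices to bound $\Lambda$ from above.

\subsection{Neighbourhoods}
Let $N_c(v)$ be the set of vertices joined to $v$ in colour $c$. For $v\in V_c$, put $S(v):=N_c(v)\setminus H(v)$. Let $\mathbf e_c$ be the $c$-th unit vector.

\begin{lemma}\label{lm:nbhd}
Let $V$ be $\p$-free and let $v\in V_c$. Then $S(v)$ is $(\p-2\mathbf e_c)$-free, $N_{c'}(v)$ is $(\p-\mathbf e_{c'})$-free for each $c'\ne c$, and
\begin{equation}\label{eq:rec}
w(V)\le1+h(v)+w(S(v))+\sum_{c'\ne c}w(N_{c'}(v)).
\end{equation}
\end{lemma}

\begin{proof}
A $c'$-clique in $N_{c'}(v)$ can be extended by $v$. Adding $v$ to a $c$-clique $Y\subseteq S(v)$ increases both $|Y|$ and $\alpha(Y\cap V_c)$. Finally, $w_v+w(H(v))\le1+h(v)$ by~\eqref{eq:W}.
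\end{proof}

\subsection{Skeletons}
A \emph{skeleton} of $X\subseteq V$ is a subset $I\subseteq X$ of size $\alpha(X)$ with no weak pair, which has maximum weight among such subsets. Given $I$, we write
\[
P_i:=\{x\in X\setminus I:H(x)\cap I=\{i\}\}\quad\text{for }i\in I,\qquad P:=\bigcup_{i\in I}P_i.
\]

\begin{lemma}\label{lm:skel}
Let $I$ be a skeleton of $X$. Then each $\{i\}\cup P_i$ is a weak clique,
\begin{equation}\label{eq:IP}
w(X)\le|I|+\tfrac12w(P),
\end{equation}
and every $D\subseteq P$ satisfies
\begin{equation}\label{eq:D}
\tfrac32w(D)+\tfrac12\sum_{x\in P}|H(x)\cap D|\,w_x\le|D|.
\end{equation}
In particular, a weak clique $D\subseteq P$ has weight at most $2|D|/(|D|+2)$.
\end{lemma}

\begin{proof}
If two vertices of $P_i$ did not form a weak pair, then replacing $i$ by both would enlarge $I$. Every vertex of $X\setminus I$ has a weak neighbour in $I$, and those outside $P$ have at least two. So summing~\eqref{eq:W} over $I$ gives~\eqref{eq:IP}. For $x\in P_i$, exchanging $i$ with $x$ shows that $w_x\le w_i$. Hence~\eqref{eq:W} gives $\frac32w_x+\frac12w(H(x)\cap P)\le1$, and we sum this over $x\in D$.
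\end{proof}

We will use the next bounds freely. Part~(v) and special cases of part~(ii) have counterparts in~\cite{EHSSS,HL}.

\begin{corollary}\label{cor:basic}
Let $X$ be a subset of a template.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $w(X)\le\frac13(2\alpha(X)+|X|)\le\frac12(\alpha(X)+|X|)$.
\item If weak cliques in $X$ have at most $m$ vertices, then $w(X)\le\frac{2m}{m+1}\alpha(X)$. So weak cliques on $2,3,4,5$ vertices have weight at most $\frac43,\frac32,\frac85,\frac53$ respectively.
\item If $|X|+\alpha(X)$ is at most $3,4,5,6$, then $w(X)$ is at most $\frac43,2,\frac73,3$ respectively.
\item Weak paths on $3$ and $4$ vertices have weight at most $2$ and $\frac{12}5$ respectively.
\item If every vertex of $X$ has at least $d$ weak neighbours in $X$, then $w(X)\le\frac{2|X|}{d+2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each vertex of $P$ has weight at most $\frac23$, and $w(P_i)\le2|P_i|/(|P_i|+2)$. So~\eqref{eq:IP} gives (i) and (ii), and (iii) follows from (i). For (iv), add the inequalities~\eqref{eq:W} along the path with multipliers $(1,0,1)$ or $(\frac45,\frac25,\frac25,\frac45)$. For (v), sum~\eqref{eq:W} over $X$.
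\end{proof}

The next lemma lets us apply classical Ramsey numbers in the presence of weak triangles.

\begin{lemma}\label{lm:half}
Let $X=X_1\cup\dots\cup X_m$ be a partition. Suppose that no $X_j$ contains a weak $K_4$, and that every subset of $X_j$ with no weak triangle has at most $t_j$ vertices. Then
\[
w(X)\le\tfrac12\big(\alpha(X)+t_1+\dots+t_m\big).
\]
\end{lemma}

\begin{proof}
Take a skeleton $I$ of $X$ and go through $P$ in order of non-increasing weight. Starting from $D=\emptyset$, add the current vertex to $D$ unless it forms a weak triangle with two vertices of $I\cup D$ in its own part $X_j$. At the end, $|I|+|D|\le\sum_jt_j$. By~\eqref{eq:IP}, it suffices to show that the left-hand side of~\eqref{eq:D} is at least $w(P)$.

There each vertex of $D$ has coefficient at least $\frac32$, and each vertex with two weak neighbours in $D$ has coefficient at least $1$. Any other $x\in P_i$ was rejected because of a triangle $\{i,y,x\}$ with $y\in D\cap P_i$ and $w_y\ge w_x$. It has coefficient $\frac12$, and the surplus $\frac12w_y$ covers the shortfall. No $y$ is used for two vertices $x,x'$, since $\{i,y,x,x'\}$ would be a weak $K_4$ inside one part.
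\end{proof}

\begin{corollary}\label{cor:five}
Let $V=V_c$ be $\p$-free, where $p_c=5$, and let $t=r(\p-2\mathbf e_c)-1$. Then $w(V)\le\frac12(\alpha(V)+t)\le t$.
\end{corollary}

\begin{proof}
There is no $K_4$ of colour $c$, and every triangle of colour $c$ is weak. So a subset with no weak triangle has at most $t$ vertices, and Lemma~\ref{lm:half} applies with $m=1$.
\end{proof}

\subsection{Base cases}
The following bounds correspond to known densities~\cite{ES2,EHSSS}. We prove them in the form that we need.

\begin{lemma}\label{lm:base}
We have $\Lambda(3,4)\le3$, $\Lambda(3,5)\le5$ and $\Lambda(4,4)\le\frac{14}3$. A $(3,3,3)$-free template has at most five vertices, and at most four unless all its vertices have the same type.
\end{lemma}

\begin{proof}
If $p_c=3$, then a vertex of type $c$ lies in no pair of colour $c$. So a $(3,3)$-free template has one type and one colour, and $\Lambda(3,3)\le2$. A $(3,q)$-free template with $R\ne\emptyset$ has weight at most $1+\Lambda(3,q-1)$. If $R=\emptyset$, its weight is at most $\frac43\cdot2$ when $q=4$, and at most $5$ when $q=5$ by Corollary~\ref{cor:five}. This gives the first two bounds.

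A $(3,3,3)$-free template with one type uses two colours, so has at most five vertices. Pairs between two different types have the third colour. Hence with exactly two types each type is a monochromatic clique, and with three types each is a single vertex.

Now let $V$ be $(4,4)$-free. There are no strong pairs, no red triangle meets $R$, and no blue triangle meets $B$. Also $\alpha(R),\alpha(B)\le3$, so each type has weight at most $4$, and we may assume that both occur. A vertex $u\in R$ has at most two red neighbours in $B$, and if there are two then they form a weak pair. Its blue neighbours in $B$ form a red clique. If $u$ has a blue neighbour $u'\in R$, then this clique is joined to $u'$ in red, so it has at most one vertex and $w(B)\le\frac73$. Similarly, $w(R)\le\frac73$ if $B$ contains a red pair.

By symmetry, we may therefore assume that $R$ is a red clique. If $|R|=1$, then $|B|\le5$ and $w(V)\le1+\frac{11}3$. If $|R|=2$, then $u$ has at most one red neighbour in $B$, as its red neighbourhood is a blue clique. So $|B|\le4$ and $w(V)\le\frac43+\frac{10}3$.
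\end{proof}

\section{Forbidding a blue $K_5$}\label{sec:5}

We first record a consequence of forbidding a red $K_4$.

\begin{lemma}\label{lm:redvertex}
If $V$ is $(4,q)$-free and $R\ne\emptyset$, then $w(V)\le\frac{q+1}2+\Lambda(4,q-1)$.
\end{lemma}

\begin{proof}
Let $u\in R$. Then $S(u)\subseteq B$ and $H(u)\cup S(u)$ is a blue clique. So
\[
h(u)+w(S(u))\le\tfrac12\big(|H(u)|+|S(u)|+\alpha(S(u))\big)\le\tfrac{q-1}2,
\]
and we apply~\eqref{eq:rec}.
\end{proof}

\begin{theorem}\label{th:L45}
$\Lambda(4,5)\le8$.
\end{theorem}

\begin{proof}
If $R\ne\emptyset$, then $w(V)\le3+\frac{14}3<8$. Otherwise apply Corollary~\ref{cor:five}.
\end{proof}

The next lemma will be applied with $A=H(v)$, both here and in Section~\ref{sec:three}.

\begin{lemma}\label{lm:fan}
Let $A,S$ be disjoint subsets of a template with $w(A)\le2$. Suppose that only two colours, red and blue, appear in $A\cup S$. Suppose also that $A\cup S$ has no red triangle and no blue triangle meeting $S$, and that all blue pairs in $S$ are weak. Then $\frac12w(A)+w(S)\le\frac{10}3$. If all red pairs in $A$ are weak, then $\frac12w(A)+w(S)\le3$.
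\end{lemma}

\begin{proof}
Since $\alpha(S)\le2$, we have $w(S)\le\frac83$. So we may assume that there is some $x\in A$. We may also assume that $w(S)>2$, and hence $|S|\ge3$. The red neighbours of $x$ in $S$ form a blue clique, its blue neighbours in $S$ form a red clique, and each of these has at most two vertices.

Suppose that $A$ contains a blue pair $xx'$. The blue neighbours of $x$ in $S$ are joined to $x'$ in red, so there is at most one. Hence $|S|=3$, and $x$ and $x'$ each have exactly one blue neighbour in $S$. These are distinct, so $S$ contains two weak pairs and $w(S)\le2$, a contradiction.

Thus $A$ is a red clique and $|A|\le2$. If $|A|=2$, then $x$ has at most one red neighbour in $S$. So $|S|=3$ and $w(S)\le\frac73$, which gives both bounds. If $|A|=1$, it suffices to show that $w(S)\le\frac52$, which is clear when $|S|=3$. If $|S|=4$, let $a,b$ be the red neighbours of $x$ and $a',b'$ its blue neighbours. Each of $a,b$ has a blue neighbour in the red pair $a'b'$, and they have no common one. So $S$ is spanned by a weak path, and $w(S)\le\frac{12}5$.
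\end{proof}

\begin{theorem}\label{th:L55}
$\Lambda(5,5)\le13$.
\end{theorem}

\begin{proof}
Weak cliques have at most three vertices. If there is no strong pair, then $\alpha(R),\alpha(B)\le4$, and $w(V)\le\frac32\cdot8=12$.

So by symmetry we may assume that some $u\in R$ lies in a strong pair. Its blue neighbourhood has weight at most $8$ by Theorem~\ref{th:L45}. By~\eqref{eq:rec}, it remains to show that $h(u)+w(S(u))\le4$.

Put $A=H(u)$, $S=S(u)\cap B$ and $t=|S(u)\cap R|\ge1$. The red neighbourhood of $u$ has no red triangle. Since no red triangle contains a strong pair, each vertex of $S(u)\cap R$ is joined in blue to all other red neighbours of $u$. Therefore $t\le4$, and every blue clique $Y\subseteq A\cup S$ satisfies $|Y|+\alpha(Y\cap S)\le4-t$.

If $t=4$, then $A\cup S=\emptyset$. If $t=3$, then $S=\emptyset$ and we use $h(u)\le1$. If $t=2$, then no blue pair in $A\cup S$ meets $S$. So either $|S|\le1$, or $|S|=2$ and $A=\emptyset$, and in both cases $h(u)+w(S)\le2$. Finally let $t=1$. A red pair in $A$ forms a red triangle with $u$, so it is weak. Lemma~\ref{lm:fan} now gives $h(u)+w(S)\le3$.
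\end{proof}

\section{Forbidding a red $K_4$ and a blue $K_6$}\label{sec:46}

In this section we prove the following bound. With Theorem~\ref{th:red} and Construction~\ref{con:46}, it implies Theorem~\ref{th:46}.

\begin{theorem}\label{th:L46}
$\Lambda(4,6)\le10$.
\end{theorem}

Fix a $(4,6)$-free template. Inside $B$, every blue triangle contains a weak pair, every blue $K_4$ is weak, and there is no blue $K_5$. Every red pair in $R$ is weak, and no red triangle meets $R$. So for $u\in R$, the set $L_u$ of red neighbours of $u$ in $B$ is a blue clique. We consider three cases: $R$ is empty, $R$ is a non-empty red clique, or $R$ contains a blue pair. The first two need some preparation.

\subsection{Skeletons with eight vertices}
A skeleton of $B$ has no blue triangle and no red $K_4$, so it has at most eight vertices. There are exactly three triangle-free graphs on eight vertices with no independent set of size four (see~\cite{RK}), and they can be described as follows.

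\begin{fact}\label{fact:8}
Every colouring of $K_8$ with no blue triangle and no red $K_4$ can be labelled by $\mathbb Z_8$ so that pairs with difference $\pm1$ are blue and pairs with difference $\pm2$ or $\pm3$ are red. Among the \emph{diagonals}, at least one of $04,26$ and at least one of $15,37$ is blue.
\end{fact}

Suppose that $I$ is a skeleton of $B$ with eight vertices, labelled in this way. For $x\in P_i$, let $\beta(x)$ be the blue neighbourhood of $x$ in $I\setminus\{i\}$. Call $x$ \emph{ordinary} if $i-1,i+1\in\beta(x)$, and \emph{special} otherwise.

\begin{lemma}\label{lm:oct}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $x\in P_i$ is special, then $\beta(x)=\{i+2,i+4,i+6\}$ and $\{i+2,i+6\}$ is the only red diagonal.
\item $|P_i|\le1$ for every $i$.
\item $P_i$ and $P_{i+1}$ do not both contain an ordinary vertex.
\end{enumerate}
Consequently $|P|\le6$.
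\end{lemma}

\begin{proof}
We may take $i=0$. For $x\in P_0$, the set $(I\setminus\{0\})\cup\{x\}$ has no weak pair, and hence no blue triangle. So $\beta(x)$ is a red clique which meets every red triangle in $I\setminus\{0\}$. In particular it meets $136$, $146$, $147$, $247$ and $257$.

Suppose that $7\in\beta(x)$. Then $\beta(x)$ misses $6$ and one of $3,4$, so it contains $1$, and $x$ is ordinary. Suppose instead that $7\notin\beta(x)$. As $\beta(x)$ misses one of $1,2$, it contains $4$. It then misses $3$ and $5$, so contains $2$, misses $1$ and contains $6$. Hence $26$ is red and $04$ is blue. Since $\beta(x)$ misses $135$ and $357$, both $15$ and $37$ are blue. This proves (i).

For (ii), suppose that $x,y\in P_0$ are distinct. If both are ordinary, then $\{0,x,y,1\}$ is a blue $K_4$ which is not weak. If one is special, then $246$ is a red triangle, so $4$ is also a blue neighbour of every ordinary vertex in $P_0$. Then $\{0,x,y,4\}$ is a blue $K_4$ which is not weak.

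For (iii), suppose that $x\in P_0$ and $y\in P_1$ are ordinary. The pair $xy$ is red, as otherwise $\{0,1,x,y\}$ is a blue $K_4$ which is not weak. Also $2,6\notin\beta(x)$ and $3,7\notin\beta(y)$. Since $\{x,y,3,6\}$ is not a red $K_4$, we have $3\in\beta(x)$ or $6\in\beta(y)$. By the reflection $j\mapsto1-j$, we may assume the former. Then $4\notin\beta(x)$ and $37$ is red. So $\beta(y)$ meets the red triangle $357$, necessarily in $5$, and therefore misses $4$ and $6$. Now $\{x,y,4,6\}$ is a red $K_4$, a contradiction.

Finally, (ii) and (iii) allow at most four ordinary vertices, while (i) and (ii) allow at most two special ones.
\end{proof}

\subsection{The case $R=\emptyset$}
Let $I$ be a skeleton of $B$. If $|I|=8$, then~\eqref{eq:IP} and Lemma~\ref{lm:oct} give $w(B)\le8+\frac12\cdot6\cdot\frac23=10$. If $|I|\le6$, then $w(B)\le\frac85\cdot6<10$. So let $|I|=7$.

Go through $P$ in order of non-increasing weight. Starting from $D=\emptyset$, add each vertex to $D$ unless this creates a blue $K_4$ in $I\cup D$. Recall that every blue $K_4$ is weak. So a rejected vertex $x\in P_i$ either has three weak neighbours in $D$, or satisfies $P_i=\{x,y,z\}$ with $y,z\in D$ and $w_y\ge w_x$. In the first case $x$ has coefficient at least $\frac32$ in~\eqref{eq:D}. In the second case $x$ has coefficient at least $1$ and $y$ has coefficient at least $2$. It follows that $\frac32w(P)\le|D|$, and so $w(B)\le7+\frac13|D|$.

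It remains to show that $|D|\le9$. As $I\cup D$ has no monochromatic $K_4$, we need only exclude $|I\cup D|=17$. In that case, within $I\cup D$, every vertex has exactly eight neighbours in each colour, because $r(3,4)=9$. By Goodman's count~\cite{Go}, the number of monochromatic triangles is then
\[
\binom{17}3-\frac{17\cdot8\cdot8}2=136=\binom{17}2.
\]
Each pair lies in at most three monochromatic triangles, since their third vertices form a clique in the other colour. So each pair lies in exactly three. Take a blue pair $ij$ in $I$. Each blue triangle on it contains a weak pair, so has its third vertex in $P_i\cup P_j$. Two of these three vertices lie in the same set $P_i$ or $P_j$. Together with $i$ and $j$ they form a blue $K_4$ in $I\cup D$, a contradiction.

\subsection{The case where $R$ is a non-empty red clique}
Here $|R|\le2$. Put $m=4-|R|$. Since $w(R)\le2-\frac m3$, it suffices to prove that
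\begin{equation}\label{eq:goal}
w(B)\le8+\tfrac m3.
\end{equation}
Fix $u\in R$, and put $L=L_u$ and $N=B\setminus L$. The set $N$ is $(4,5)$-free, so it has no blue $K_4$ and all its blue triangles are weak. If $R$ has a second vertex, then this vertex is joined to $L$ in blue. So in both cases $|L|+\alpha(L)\le m+2$. That is, either $|L|\le m$ or $L$ is a weak clique of size $m+1$.

Let $I$ be a skeleton of $B$, and suppose first that $|I|\le7$. We apply Lemma~\ref{lm:half}. The part $N$ contributes $8$. If $m=2$, the part $L$ contributes $2$. If $m=3$, we split off one vertex of $L$ (if there is one) as a separate part, and the two parts contribute $1+2$. Hence $w(B)\le\frac12(15+m)\le8+\frac m3$.

Now let $|I|=8$ and put $U=I\cup P$. We claim that $U\cap N$ has no blue triangle. Such a triangle is weak, so by Lemma~\ref{lm:oct}(ii) it consists of vertices from three different sets $P_i$. Recall that every blue triangle in $B$ which is not weak meets $L$, and that $L$ contains no red pair. This has three consequences.
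\begin{itemize}
\item If $x\in P_i\cap N$ is ordinary, then both triangles $\{i,x,i\pm1\}$ meet $L$, so $i\in L$.
\item If $x\in P_i\cap N$ is special, then $\{i,x,i+4\}$ meets $L$, so $i\in L$ or $i+4\in L$.
\item Two special vertices $x\in P_i\cap N$ and $y\in P_{i+4}\cap N$ cannot form a blue pair. Indeed, both triangles $\{x,y,i\pm2\}$ would meet $L$, while $\{i+2,i-2\}$ is red.
\end{itemize}
So our triangle has two ordinary vertices, say in $P_i$ and $P_j$, and $i,j\in L$. Then $ij$ is blue, and Lemma~\ref{lm:oct}(iii) forces $j=i+4$. As $I$ has no blue triangle, $L\cap I=\{i,i+4\}$. But the third vertex of the triangle forces $L$ to meet a different diagonal. This proves the claim.

It follows that $|U\cap N|\le8$, and so $|P|\le|U\cap L|$. If $|P|\le m$, then~\eqref{eq:IP} gives~\eqref{eq:goal}. Otherwise $|P|=m+1$, and $L\subseteq U$ is a weak clique of size $m+1\ge3$. By Lemma~\ref{lm:oct}(ii), it avoids $I$, so $P=L$. Then $w(P)\le\frac{2(m+1)}{m+3}\le\frac43$ by Lemma~\ref{lm:skel}, and~\eqref{eq:goal} follows again.

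\subsection{The case where $R$ contains a blue pair}
Now let $I$ be a skeleton of $R$. It is a blue clique, and $2\le|I|\le5$. As $R$ has no weak triangle, $|P_u|\le1$ for each $u\in I$. Call $u$ \emph{marked} if $P_u\ne\emptyset$. Put $\eps_u=\frac13$ if $u$ is marked and $\eps_u=0$ otherwise, so that
\[
w(R)\le|I|+\sum_{u\in I}\eps_u.
\]
For a non-empty blue clique $Y\subseteq B$, let $b(Y)$ be the number of its common blue neighbours in $I$. A vertex of $P_u$ is joined in blue to $L_u$ and to $I\setminus\{u\}$. Therefore
\begin{equation}\label{eq:b}
|Y|+\alpha(Y)+b(Y)\le
\begin{cases}
4&\text{if $Y\subseteq L_u$ for some marked $u$,}\\
5&\text{always.}
\end{cases}
\end{equation}
In particular $w(L_u)\le\frac73$, and $w(L_u)\le2$ if $u$ is marked. Hence
\begin{equation}\label{eq:Lu}
\eps_u+w(L_u)\le\tfrac73\qquad\text{and}\qquad\eps_u+\tfrac12w(L_u)\le\tfrac43.
\end{equation}

\smallskip\noindent\emph{Suppose that $I=\{u,v\}$.}
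By~\eqref{eq:b}, the set $C=B\setminus(L_u\cup L_v)$ has no strong pair and no blue triangle. So $\alpha(C)\le3$ and $w(C)\le4$. If $u$, say, is marked, then $w(L_u\setminus L_v)\le\frac43$ by~\eqref{eq:b}, and
\[
w(V)\le2+4+\big(\tfrac13+\tfrac43\big)+\tfrac73=10.
\]
If neither vertex is marked, it suffices to show that $w(L_u\cup L_v)\le4$. Each of $L_u\setminus L_v$ and $L_v\setminus L_u$ is either a strong pair or a weak clique of weight at most $\frac32$. Since $\frac32+\frac73<4$, we may assume that both are strong pairs. Then $L_u\cap L_v$ has at most one vertex, and such a vertex has a weak neighbour in each pair. The bound follows from Corollary~\ref{cor:basic}(iv).

\smallskip\noindent\emph{Suppose that $|I|=3$.}
Let $Z$ and $A$ be the sets of vertices in $B$ with no red neighbour in $I$ and with exactly one, respectively. Then
\begin{equation}\label{eq:three}
w(V)\le3+\Big(w(Z)+\tfrac12w(A)\Big)+\sum_{u\in I}\Big(\eps_u+\tfrac12w(L_u)\Big).
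\end{equation}
The last sum is at most $4$ by~\eqref{eq:Lu}, so we are done if $w(Z)+\frac12w(A)\le3$. By~\eqref{eq:b}, the set $Z$ is a red clique, all blue pairs between $Z$ and $A$ are weak, and $w(A\cap L_u)\le\frac43$ for each $u$. Thus $w(A)\le4$, which settles the case $|Z|\le1$.

Let $A_0$ be the set of vertices in $A$ joined in red to all of $Z$. Summing~\eqref{eq:W} over $Z$ gives
\[
w(Z)+\tfrac12w(A)\le|Z|+\tfrac12w(A_0).
\]
If $|Z|=3$, then $A_0=\emptyset$. If $|Z|=2$, then $A_0$ is a blue clique. The only remaining possibility is thus $|Z|=2$ and $2<w(A_0)\le\frac73$, where we lose at most $\frac16$. In this case $A_0$ contains a weak pair, and hence a vertex $a$ with $w_a\le\frac23$. Let $u\in I$ be such that $a\in L_u$. If $u$ is marked, then $L_u$ has at most two vertices or is a weak triangle, so $w(L_u)\le\frac53$. Whether or not $u$ is marked, we obtain $\eps_u+\frac12w(L_u)\le\frac76$. This recovers $\frac16$ in~\eqref{eq:three}.

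\smallskip
When $|I|\ge4$, every vertex of $B$ has at least $|I|-3$ red neighbours in $I$ by~\eqref{eq:b}. Divide its weight equally among them, and let $f_u$ be $\eps_u$ plus the total received by $u$. Then $w(V)\le|I|+\sum_{u\in I}f_u$.

\smallskip\noindent\emph{Suppose that $|I|=4$.}
It suffices to show that $f_u\le\frac32$. This follows from~\eqref{eq:Lu} unless $u$ is the only red neighbour in $I$ of some $a\in L_u$. In that case~\eqref{eq:b} shows that $u$ is unmarked and that every other vertex of $L_u$ has at least two red neighbours in $I$. So $a$ and its weak neighbours send at most $w_a+h(a)\le1$ to $u$. Again by~\eqref{eq:b}, each strong neighbour of $a$ in $L_u$ has at least three red neighbours in $I$, and the set $Y$ of these vertices satisfies $|Y|+\alpha(Y)\le3$. Hence $f_u\le1+\frac13\cdot\frac43<\frac32$.

\smallskip\noindent\emph{Suppose that $|I|=5$.}
It suffices to show that $f_u\le1$. If $u$ is marked, then by~\eqref{eq:b} each vertex of $L_u$ has at least three red neighbours in $I$, so $f_u\le\frac13+\frac23$. Otherwise let $Y$ be the set of vertices in $L_u$ with exactly two red neighbours in $I$. Any two of them have at least two common blue neighbours in $I$, so $Y$ is a weak clique. If $|Y|\le2$, then
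\[
f_u\le\tfrac13w(L_u)+\tfrac16w(Y)\le\tfrac79+\tfrac29=1.
\]
If $|Y|\ge3$, then $L_u$ is a weak clique and $f_u\le\frac12\cdot\frac85$. This completes the proof of Theorem~\ref{th:L46}.\qed

\section{Forbidding a red $K_4$ and a blue $K_7$}\label{sec:47}

The next lemma corresponds to the theorem of Hu and Lin~\cite{HL} that $\rho(3,7)=\frac7{16}$. We give a short direct proof.

\begin{lemma}\label{lm:37}
A $(3,7)$-free template with $R=\emptyset$ has weight at most $8$.
\end{lemma}

\begin{proof}
Any nine vertices contain a blue $K_4$, and any three vertices of this $K_4$ contain a weak pair. So either $|V|\le8$ or $\alpha(V)\le7$. By Corollary~\ref{cor:basic}(i), we may assume that $|V|\ge11$.

Choose $v$ with $d=|H(v)|$ minimal. Let $S=S(v)$, and let $N$ be the red neighbourhood of $v$. Then $N$ is a blue clique with $|N|\le5$ and $w(N)\le3$. The set $S$ is $(3,5)$-free and has no blue $K_4$, so $|S|\le8$ and $w(S)\le5$. Thus $|V|\le14+d$. By Corollary~\ref{cor:basic}(v), we are done if $d\ge2$, or if $d=1$ and $|V|\le12$. So we may assume that $d\le1$ and $|S|+|N|\ge10+d$.

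We claim that $w(S)\le4$ if $|S|=6$, and that $w(S)\le\frac72$ if $|S|\ge7$. Every $2$-colouring of $K_6$ has two monochromatic triangles~\cite{Go}, and in $S$ these must be weak. If they share a pair, then summing~\eqref{eq:W} over this pair shows that their four vertices have weight at most $2$. If not, $S$ contains a weak triangle and a disjoint weak pair. Either way the first bound follows. If $|S|\ge7$, then each vertex of $S$ has at most three red neighbours in $S$, and so at least $|S|-4\ge3$ blue ones. At most one of these is strong, since two strong neighbours and a third blue neighbour would form a red triangle. Corollary~\ref{cor:basic}(v) gives $w(S)\le2|S|/(|S|-3)\le\frac72$.

Now $h(v)\le\frac d2$. If $|N|\le4$, then $|S|\ge6+d$, so $h(v)+w(S)\le4$. If $|N|=5$, then $N$ is a weak clique and $w(N)\le\frac53$, while $|S|\ge5+d$ gives $h(v)+w(S)\le5$. In both cases~\eqref{eq:rec} gives $w(V)\le8$.
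\end{proof}

\begin{theorem}\label{th:L47}
$\Lambda(4,7)\le17$.
\end{theorem}

\begin{proof}
If $R\ne\emptyset$, then $w(V)\le14$ by Lemma~\ref{lm:redvertex} and Theorem~\ref{th:L46}. So let $R=\emptyset$, let $v$ be a vertex of maximum weight, and put $S=S(v)$. By~\eqref{eq:rec} and Lemma~\ref{lm:37}, it suffices to show that $h(v)+w(S)\le8$. Corollary~\ref{cor:five} gives $w(S)\le\frac12(\alpha(S)+8)\le8$. So we may assume that $\alpha(S)\ge7$ and that there is some $z\in H(v)$.

Let $I$ be a skeleton of $S$. If $|I|=8$, then $I\cup\{z\}$ contains a blue triangle $zij$. The blue clique $Y=\{v,z,i,j\}$ then has $|Y|+\alpha(Y)=7$, which is impossible. So $|I|=7$. For distinct $x,y\in P$, the nine vertices of $I\cup\{x,y\}$ contain a blue triangle. This triangle is weak, so $x$ and $y$ lie in the same set $P_i$. Since $S$ has no blue $K_4$, we get $|P|\le2$. By~\eqref{eq:IP} and the choice of $v$,
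\[
h(v)+w(S)\le h(v)+7+w_v\le8.\qedhere
\]
\end{proof}

Theorem~\ref{th:odd} now follows from Construction~\ref{con:std} and Theorems~\ref{th:red}, \ref{th:L45}, \ref{th:L55} and~\ref{th:L47}.

\section{Three colours}\label{sec:three}

By Construction~\ref{con:std} and Theorem~\ref{th:red}, the following bounds imply Theorem~\ref{th:three}.

\begin{theorem}
We have $\Lambda(3,3,4)\le8$, $\Lambda(3,3,5)\le16$ and $\Lambda(3,4,4)\le17$.
\end{theorem}

\begin{proof}
Suppose that $V$ is $(3,3,4)$-free and $w(V)>8$. For $v\in V_1$ we have $N_1(v)=\emptyset$ and $w(N_2(v))\le\Lambda(3,4)\le3$, so $w(N_3(v))>4$. By Lemma~\ref{lm:base}, the set $N_3(v)$ consists of five vertices of one type, and both colours available to that type occur in it. The same holds for $v\in V_2$.

All pairs between $V_1$ and $V_2$ have colour $3$. If both sets are non-empty, then each is such a five-vertex neighbourhood. Each then contains a pair of colour $3$, giving a $K_4$ in that colour. So we may assume that $V_2=\emptyset$. Also $V_3\ne\emptyset$, as $r(3,4)=9$.

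Suppose that some $v\in V_1$ has $N_3(v)\subseteq V_1$. Every vertex of $N_3(v)$ has a neighbour of colour $3$ in $V_1$, and hence none in $V_3$. So $N_3(v)$ is joined to $V_3$ entirely in colour $2$, which creates a triangle of colour $2$. Therefore $V_1$ is a clique in colour $2$.

Since $\alpha(V_3)\le5$ and there is no weak triangle, $w(V_3)\le\frac{20}3$. So $V_1$ has exactly two vertices $v,v'$. The set $N_2(v)\cap V_3$ is joined to $v'$ in colour $3$. It thus has no pair of colour $2$ or $3$, and so has at most two vertices. Hence $|V_3|\le7$ and $w(V)\le2+\frac{17}3<8$, a contradiction.

Next let $V$ be $(3,3,5)$-free. If there is a vertex of type $1$ or $2$, then~\eqref{eq:rec} gives $w(V)\le1+\Lambda(3,5)+\Lambda(3,3,4)\le14$. Otherwise $w(V)\le r(3,3,3)-1=16$ by Corollary~\ref{cor:five}.

Finally let $V$ be $(3,4,4)$-free. If $V_1\ne\emptyset$, then $w(V)\le1+2\Lambda(3,3,4)\le17$. Otherwise we may assume by symmetry that there is some $v\in V_2$. The set $N_2(v)$ has no pair of colour $2$, and $S(v)\subseteq V_3$. So Lemma~\ref{lm:fan} applies to $H(v)$ and $S(v)$, with colour $1$ as red and colour $3$ as blue. By~\eqref{eq:rec},
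\[
w(V)\le1+\tfrac{10}3+\Lambda(4,4)+\Lambda(3,3,4)\le1+\tfrac{10}3+\tfrac{14}3+8=17.\qedhere
\]
\end{proof}

\section{Proof of the reduction}\label{sec:red}

The argument in this section follows~\cite{EHSS,EHSSS} and is included for completeness.

\begin{proof}[Proof of Theorem~\ref{th:red}]
Let $p=\max_cp_c$ and choose
\[
0<1/n\ll\delta\ll1/M\ll\eps\ll\xi\ll\gamma\ll1/p,1/k.
\]
Let $G$ be an $n$-vertex graph with a $\p$-free colouring and independence number at most $\delta n$. The multicolour regularity lemma~\cite[Theorem~1.18]{KS} gives an equipartition $W_1,\dots,W_m$ of $V(G)$, with $1/\eps\le m\le M$, in which all but at most $\eps m^2$ pairs are $\eps$-regular in every colour.

For each $j$ there are a colour $c$ and a set $U_j\subseteq W_j$ with $|U_j|\ge\xi^k|W_j|$ such that every subset of $U_j$ of size at least $\xi|U_j|$ spans an edge of colour $c$. Indeed, otherwise we could remove the colours one at a time, keeping a $\xi$-fraction of the vertices at each step, and reach an independent set of size at least $\xi^k|W_j|>\delta n$. Let this colour $c$ be the type of $j$.

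Call a pair $jj'$ \emph{present} if $(W_j,W_{j'})$ is regular in every colour and some colour has density at least $\gamma$ in it. If possible, give a present pair a colour of density at least $\gamma$ which is not the type of both $j$ and $j'$. Otherwise give it the common type of $j$ and $j'$ as its colour, and call it weak if this colour has density less than $\frac12+\gamma$.

Let $Q$ be the $m\times m$ matrix with entries $1$ on the diagonal and on absent pairs, $\frac12$ on weak pairs, and $0$ elsewhere. A regular pair $jj'$ has total density at most $1-Q_{jj'}+k\gamma$. Let $\lambda>0$ be the minimum of $y^{\mathsf T}Qy$ over probability vectors $y$. Comparing with the uniform vector gives
\begin{equation}\label{eq:edges}
2e(G)/n^2\le1-\lambda+(k+1)\gamma.
\end{equation}
Take a minimiser $y$ with minimal support $V$. By optimality, $(Qy)_v=\lambda$ for all $v\in V$. If $u,v\in V$ formed an absent pair, then moving all the weight of $u$ to $v$ would leave $y^{\mathsf T}Qy$ unchanged. So all pairs in $V$ are present. The weights $w=y/\lambda$ satisfy~\eqref{eq:W} with equality, and make $V$ a template of weight $1/\lambda$.

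We claim that this template is $\p$-free. If not, there are a $c$-clique $Y$ with $|Y|\le p$ and a set $X\subseteq Y\cap V_c$ with no weak pair such that $|X|+|Y|\ge p_c$. Start with candidate sets $C_j=U_j$, and process the elements of $Y$ one at a time, with those of $X$ last. The candidate sets will always satisfy $|C_j|\ge(\gamma/2)^p|U_j|\ge2\xi|U_j|$.

When processing $j$, call a vertex of $C_j$ \emph{typical} if, for each later $j'$, it has at least $(d_{jj'}-\eps)|C_{j'}|$ neighbours of colour $c$ in $C_{j'}$. Here $d_{jj'}$ is the density of colour $c$ in $(W_j,W_{j'})$. By regularity, at most $p\eps|W_j|\le\xi|U_j|$ vertices are not typical. If $j\notin X$, choose one typical vertex. If $j\in X$, choose two typical vertices joined in colour $c$, which exist by the choice of $U_j$. Restrict each later candidate set to the common neighbourhood in colour $c$ of the chosen vertices. In the first case we keep at least a $(\gamma-\eps)$-fraction of it. In the second case $d_{jj'}\ge\frac12+\gamma$ for all later $j'$, so we keep at least a $2(\gamma-\eps)$-fraction. The process therefore finishes, and produces a clique of colour $c$ on $|X|+|Y|$ vertices, a contradiction.

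Hence $1/\lambda\le\Lambda(\p)$, and the theorem follows from~\eqref{eq:edges} on letting $\gamma\to0$.
\end{proof}

\section{Concluding remarks}

We have determined seven Ramsey--Tur\'an densities, but the problem for general $\p$ remains open. It is closely tied to classical Ramsey numbers. Indeed, let $t_c$ be the number of parts in Construction~\ref{con:std} for colour $c$. Every $\p$-free template has $\alpha(V_c)\le t_c$, so Corollary~\ref{cor:basic}(ii) and Theorem~\ref{th:red} give
\[
\max_ct_c\le\frac1{1-2\rho(\p)}\le2\sum_ct_c.
\]
For $\p=(3,2q-1)$, it was conjectured in~\cite{EHSSS} that the middle term equals $r(3,q)-1$. Our recursion seems unlikely to prove this for large $q$, since its analogue for classical Ramsey numbers is not sharp there. The following small cases may be more accessible.

\begin{problem}
Determine $\rho(5,6)$, $\rho(4,8)$ and $\rho(4,4,4)$.
\end{problem}

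\end{document}
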